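# Sharp rates for empirical distribution functions under a Poincaré inequality, with and without log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov and Götze proved that the empirical distribution of the coordinates of a random vector satisfying a Poincaré or log-Sobolev inequality is within $n^{-1/3}$ of its mean, up to logarithms. They asked whether the true rate is $n^{-1/2}$. We remove the logarithm from their $W_1$ bound and extend it to $W_p$ for all $p<3$. We show that the new bound and their Kolmogorov bound are both optimal, even for isotropic exchangeable vectors, so the answer to their question is negative in general. For log-concave vectors we prove that the answer is positive, with no logarithmic loss.

## 1. Introduction

For a random vector $X$ in $\mathbb R^n$, $n\ge2$, put
$$F_n(x)=\frac1n\sum_{i=1}^n\mathbf 1\{X_i\le x\},\qquad F=\mathbb EF_n .$$
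We write $\|F_n-F\|_\infty$ for the Kolmogorov distance and $W_p$ for the Wasserstein distance. For a random variable or vector, $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$. The letters $C,c$ denote positive absolute constants.

The vector $X$ satisfies $\mathrm{PI}(\sigma^2)$ if $\operatorname{Var}g(X)\le\sigma^2\mathbb E|\nabla g(X)|^2$ for all bounded smooth $g$. It satisfies $\mathrm{LSI}(\sigma^2)$ if $\operatorname{Ent}g^2(X)\le2\sigma^2\mathbb E|\nabla g(X)|^2$. The second property implies the first.

### Previous results

Bobkov and Götze [BG, Theorems 1.1 and 1.2] proved two bounds. Under $\mathrm{PI}(\sigma^2)$, if $\max_{i,j}|\mathbb EX_i-\mathbb EX_j|\le A\sigma$, then
$$\mathbb EW_1(F_n,F)\le C\sigma\Big(\frac{A+\log n}{n}\Big)^{1/3}.\tag{1.1}$$
Under $\mathrm{LSI}(\sigma^2)$, if $F$ has a density bounded by $M$, then
$$\mathbb E\|F_n-F\|_\infty\le C\beta\log^{1/3}(1+1/\beta),\qquad \beta=(M\sigma/\sqrt n)^{2/3}.\tag{1.2}$$
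See also the companion paper [BGT].

At the end of Section 7 of [BG] they ask the following. Suppose that $M$ and $\sigma$ are of order one, $\mathbb EX_i=0$ and $\operatorname{Var}X_i=1$. Does $\mathrm{LSI}(\sigma^2)$ imply $\mathbb E\|F_n-F\|_\infty\le C/\sqrt n$, or at least $\mathbb E|F_n(x)-F(x)|\le C/\sqrt n$ for each $x$?

More is known for special models. The rate is $n^{-1/2}$ for i.i.d. samples [DKW], Gaussian vectors can be treated by Hermite expansions [DR, H], and much stronger bounds hold for Wigner matrices [GT]. I know of no improvement of (1.1) or (1.2) in general, and of no previous answer to the question, even for log-concave vectors.

### New results

The first theorem improves (1.1) under the same hypotheses.

**Theorem 1.** *Assume $\mathrm{PI}(\sigma^2)$ and $\max_{i,j}|\mathbb EX_i-\mathbb EX_j|\le A\sigma$. For $1\le p<3$,*
$$\big(\mathbb EW_p^p(F_n,F)\big)^{1/p}\le C_p\,\sigma\Big(\frac{1+A}{n}\Big)^{1/3},$$
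*where $C_p$ depends only on $p$. The order is optimal for $0\le A\le n$, and the bound fails for $p>3$.*

The second answers both forms of the question negatively. It also shows that (1.2) is sharp, including the logarithm.

**Theorem 2.** *For all large $n$, each of the following holds for some exchangeable $X$ with mean zero and identity covariance, which satisfies $\mathrm{LSI}(C)$ and has marginal density at most $C$.*

*(a) $\mathbb EW_1(F_n,F)\ge cn^{-1/3}$, and $\mathbb E|F_n(x)-F(x)|\ge cn^{-1/3}$ for some $x$.*

*(b) $\mathbb E\|F_n-F\|_\infty\ge c\,(\log n/n)^{1/3}$.*

The third theorem is the main result: log-concavity restores the i.i.d. rate, and a Poincaré inequality suffices.

**Theorem 3.** *Let $X$ be log-concave.*

*(a) Suppose that, for some $\gamma_1,\dots,\gamma_n>0$, the vector $(\gamma_iX_i)_{i\le n}$ satisfies $\mathrm{PI}(\sigma^2)$ and each of its coordinates has a density bounded by $M$. Then for all $p\ge2$,*
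$$\big(\mathbb E\|F_n-F\|_\infty^p\big)^{1/p}\le Cp^C\,\frac{M\sigma}{\sqrt n}.$$

*(b) If $X$ satisfies $\mathrm{PI}(\sigma^2)$, $\mathbb EX_i=0$ and $\operatorname{Var}X_i=1$, then*
$$\mathbb E\|F_n-F\|_\infty+\mathbb EW_1(F_n,F)\le C\sigma/\sqrt n .$$

The recent preprints [BKL, BaK] prove the Kannan–Lovász–Simonovits conjecture; [BKL] builds on a criterion of Song and Zhang. Their result is that every log-concave vector satisfies $\mathrm{PI}(C\|\operatorname{Cov}\|_{\rm op})$. We use it only in the next corollary, which is Theorem 3(a) with $\gamma_i=(\operatorname{Var}X_i)^{-1/2}$ and $M=1$ (see (4.1)).

**Corollary 4.** *Every log-concave vector with nonconstant coordinates and correlation matrix $\Sigma$ satisfies*
$$\mathbb E\|F_n-F\|_\infty\le C\sqrt{\|\Sigma\|_{\rm op}/n}.$$

This order is attained by $n/k$ independent standard Gaussians, each repeated $k$ times. We do not settle the endpoint $p=3$ in Theorem 1, or the optimal dependence on $p$ in Theorem 3.

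The proof of Theorem 3 uses three known tools: McCann's displacement convexity [Mc], the $H^{-1}$ inequality of Klartag and Barthe–Klartag [BK], and Eldan's stochastic localization [E]. Its main steps are a dimension-free trace inequality on hyperplanes (Lemma 5) and two estimates for posterior marginals (Lemmas 8 and 9).

Throughout we use two standard consequences of $\mathrm{PI}(\sigma^2)$ [BG, Lemma 2.2]:
$$\|g(X)-\mathbb Eg(X)\|_p\le\sigma p\,\|\nabla g(X)\|_p\qquad(g\text{ locally Lipschitz},\ p\ge2),\tag{1.3}$$
$$\mathbb E\exp\big((g(X)-\mathbb Eg(X))/\sigma\big)\le3\qquad(g\ \text{1-Lipschitz}).\tag{1.4}$$

## 2. Proof of Theorem 1

We may assume $\sigma=1$, $|\mathbb EX_i|\le A$ and $2\le p<3$. Let $X_{(1)}\le\dots\le X_{(n)}$ be the order statistics, and put $e_k=\mathbb EX_{(k)}$ and $s_k=\|X_{(k)}-e_k\|_p$.

As in [BG, Section 4], we compare $X$ with an independent copy $X'$. If $K$ is an independent uniform index, then, given $X$, the pair $(X_{(K)},X'_{(K)})$ is a coupling of $F_n$ and $F$. Hence
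$$\mathbb EW_p^p(F_n,F)\le\frac{2^p}{n}\sum_ks_k^p.\tag{2.1}$$

Sorting is 1-Lipschitz. By (1.3), an average of $m$ order statistics therefore deviates from its mean by at most $3/\sqrt m$ in $L^p$. In particular $s_k\le3$. Since $X_{(k)}$ lies between the averages of the $m$ preceding and the $m$ following order statistics,
$$s_k\le 6/\sqrt m+e_{k+m}-e_{k-m}\qquad(m<k\le n-m).\tag{2.2}$$

Next, $j\exp(X_{(n-j)})\le\sum_i\exp(X_i)$. Jensen's inequality and (1.4) give $e_{n-j}\le A+\log(3n/j)$, and the same bound holds for $-e_{j+1}$. By telescoping,
$$\sum_{j+m<k\le n-j-m}(e_{k+m}-e_{k-m})\le4m\big(A+\log_+(3n/j)\big).\tag{2.3}$$

For $0<\lambda\le3$, take $m=\lceil144/\lambda^2\rceil$ and $j=\lceil3m/\lambda\rceil$. By (2.2), each index in the sum (2.3) with $s_k>\lambda$ contributes at least $\lambda/2$. Thus
$$N(\lambda):=\#\{k:s_k>\lambda\}\le2(j+m)+\frac{8m}\lambda\Big(A+\log_+\frac{3n}j\Big)\le\frac C{\lambda^3}\big(1+A+\log_+(n\lambda^3)\big).$$
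With $\lambda_0=((1+A)/n)^{1/3}$, this gives
$$N(\lambda)/n\le C(\lambda_0/\lambda)^3\big(1+\log(\lambda/\lambda_0)\big)\qquad(\lambda\ge\lambda_0).$$
Since also $N\le n$ and $p<3$, we obtain $\frac1n\sum_ks_k^p=\frac1n\int_0^\infty p\lambda^{p-1}N(\lambda)\,d\lambda\le C_p\lambda_0^p$. Now apply (2.1).

**Optimality.** For $A\le1$, use Theorem 2(a). For $1\le A\le n$, let $m=\lceil(n/A)^{2/3}\rceil$ and split the indices into $\lceil n/m\rceil$ blocks of size at most $m$. On block $b$ put $X_i=(b+U_b)/\sqrt m$, where the $U_b$ are independent and uniform on $[0,1]$. Then $\mathrm{PI}(1)$ holds, and the means differ by at most $nm^{-3/2}\le A$. Integrating over each block's interval gives
$$\mathbb EW_1(F_n,F)=\frac1{3\sqrt m}\ge c(A/n)^{1/3}.$$

For $p>3$, take $X=(G,0,\dots,0)$ with $G$ standard Gaussian. Comparing distances to the point mass at $0$ gives $W_p(F_n,F)\ge n^{-1/p}\big||G|-\|G\|_p\big|$. ∎

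## 3. Proof of Theorem 2

We perturb a uniform sample by an independent random wave in each of $m$ cells. A projection keeps the construction Lipschitz when a cell is overcrowded.

Fix an integer $m$ and put $r=(n/m^3)^{1/2}$. For $k\le m$ and $u\in[0,1]^n$, define
$$\psi_k(x)=\frac{\sin(2\pi mx)}{2\pi m}\,\mathbf 1_{[(k-1)/m,\,k/m]}(x),\qquad v_k(u)=(\psi_k(u_i))_{i\le n}.$$
Let $\Pi$ be the nearest-point projection of $\mathbb R^n$ onto the centered ball of radius $r$, and let $\chi(z)=\max(-1,\min(1,z/r))$. Set
$$\Phi(u,g)=u+\frac14\sum_{k=1}^m\chi(g_k)\,\Pi v_k(u),\qquad X=\Phi(U,G),$$
where $U$ is uniform on $[0,1]^n$ and $G$ is an independent standard Gaussian vector in $\mathbb R^m$.

**The hypotheses.** Since $\sum_k|\psi_k'|\le1$ almost everywhere, we have $\sum_k|v_k(u)-v_k(u')|^2\le|u-u'|^2$. Each coordinate is nonzero in at most two of the vectors $\Pi v_k(u)-\Pi v_k(u')$. Therefore $\Phi(u,g)-u$ is $\frac12$-Lipschitz in $u$.

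For fixed $u$, the vectors $\Pi v_k(u)$ are orthogonal and have length at most $r$, so $\Phi$ is $\frac14$-Lipschitz in $g$. Thus $X$ is a 2-Lipschitz image of a standard Gaussian vector and satisfies $\mathrm{LSI}(4)$.

With all other variables fixed, $U_i\mapsto X_i$ has slope at least $\frac12$. So $X_i$ has density at most $2$, and $\frac1{48}\le\operatorname{Var}X_i\le4$. The vector $X$ is exchangeable. Since $\mathbb E\chi(G_k)=0$, for $i\ne j$ we have
$$\operatorname{Cov}(X_i,X_j)=\tfrac1{16}\,\mathbb E\chi(G_1)^2\sum_k\mathbb E\big[(\Pi v_k(U))_i(\Pi v_k(U))_j\big]=0.$$
The last equality holds because reflecting $U_i$ in the center of its cell changes the sign of each product. Standardizing the coordinates now gives all the required hypotheses and changes the bounds below only by constants.

**The lower bounds.** By Chernoff's bound, with probability at least $1-me^{-n/m}$ every cell contains at most $3n/m$ of the $U_i$. On this event $|v_k(U)|\le r$ for all $k$, and so $X_i=T_G(U_i)$, where
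$$T_g(x)=x+\tfrac14\zeta_g(x),\qquad \zeta_g=\sum_k\chi(g_k)\psi_k.$$
The map $T_g$ is a homeomorphism of $[0,1]$ with slopes in $[\frac34,\frac54]$. The i.i.d. bound [DKW], applied to $U$, yields
$$\mathbb E\sup_{[0,1]}|F_n-T_G^{-1}|\le Cn^{-1/2}+me^{-n/m}.$$

The number $x-T_g^{-1}(x)$ has the sign of $\zeta_g(x)$ and modulus at least $|\zeta_g(x)|/5$. Hence $|T_g^{-1}-T_{-g}^{-1}|\ge\frac25|\zeta_g|$. Since $G$ is symmetric, the triangle inequality gives, for $q\in\{1,\infty\}$,
$$\mathbb E\|F_n-F\|_{L^q[0,1]}\ge\tfrac15\mathbb E\|\zeta_G\|_{L^q[0,1]}-Cn^{-1/2}-me^{-n/m}.$$

For (a), take $m=\lceil n^{1/3}\rceil$. Then $r\le1$ and $\mathbb E\|\zeta_G\|_{L^1}=\mathbb E|\chi(G_1)|/(\pi^2m)\ge c/m$. The pointwise assertion follows by Fubini's theorem.

For (b), take $m=\lceil(n/\log n)^{1/3}\rceil$. Then $r\le\sqrt{\log n}$. For large $n$, we have $\max_k|G_k|\ge\frac12\sqrt{\log n}$ with probability at least $\frac12$. Hence $\mathbb E\|\zeta_G\|_{L^\infty}\ge c/m$. ∎

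## 4. Traces on hyperplanes

### One-dimensional facts

Let $\xi$ have a positive log-concave density $\rho$ on $\mathbb R$. Put $\bar\rho=\max\rho$ and $\ell=1/(2\bar\rho)$. The following bounds are standard (see [LV, Section 5] and [BG, Section 7]):
$$\tfrac1{12}\le\bar\rho^{\,2}\operatorname{Var}\xi\le1,\qquad \mathbb P\big(|\xi-\mathbb E\xi|\ge r\sqrt{\operatorname{Var}\xi}\big)\le e^{1-r}.\tag{4.1}$$

There is a point $z_0$ such that, for $0\le s\le1$,
$$\rho(a+s\ell)\ge e^{-s}\rho(a)\quad(a\le z_0),\qquad\rho(a-s\ell)\ge e^{-s}\rho(a)\quad(a\ge z_0).\tag{4.2}$$
To see this, note that the length $L(r)$ of $\{\rho\ge\bar\rho e^{-r}\}$ is concave in $r$. Therefore $1=\bar\rho\int_0^\infty L(r)e^{-r}dr\le\bar\rho L(1)$. Let $z_0$ be the midpoint of $\{\rho\ge\bar\rho/e\}$. For $a\le z_0$,
$$\rho(a+\ell)\ge\min(\rho(a),\rho(z_0+\ell))\ge\rho(a)/e.$$
Log-concavity gives the intermediate values of $s$. The case $a\ge z_0$ is symmetric.

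For $\varepsilon>0$ put $\rho^\varepsilon(z)=\varepsilon^{-1}\int_z^{z+\varepsilon}\rho$. Writing osc for supremum minus infimum, we have
$$\rho(z)\le C(\bar\rho+1/\varepsilon)\,\mathbb P(|\xi-z|\le\varepsilon),\tag{4.3}$$
$$\operatorname{osc}_{[a,b]}\rho\le\operatorname{osc}_{[a-\varepsilon,b]}\rho^\varepsilon+\varepsilon\bar\rho^{\,2}.\tag{4.4}$$
The first is immediate from (4.2). For the second, consider the two numbers $\rho^\varepsilon(z-\varepsilon)$ and $\rho^\varepsilon(z)$. By unimodality, the smaller is at most $\rho(z)$. By (4.2), for one choice of sign, $\rho(z\pm y)\ge\rho(z)-2\bar\rho^{\,2}y$ for all $y\ge0$. So the larger is at least $\rho(z)-\varepsilon\bar\rho^{\,2}$.

### The trace inequality

In the rest of this section, $\nu$ is a probability measure on $\mathbb R^n$ with a positive density $q$ such that $q(x)e^{t|x|^2/2}$ is log-concave, where $t>0$. By the Brascamp–Lieb inequality, $\nu$ satisfies $\mathrm{PI}(1/t)$.

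For a linear functional $\tau$ on bounded Lipschitz functions, put
$$\|\tau\|_*=\sup\Big\{|\tau(w)|:\int\big(w^2+t^{-1}|\nabla w|^2\big)\,d\nu\le1\Big\}.$$
Fix a coordinate, say the first, with marginal density $\rho$. Define
$$\tau_a(w)=\int_{\mathbb R^{n-1}}w(a,y)\,q(a,y)\,dy.$$

**Lemma 5.** *For $a<b$,*
$$\|\tau_a\|_*\le C\bar\rho^{\,3/4}\rho(a)^{1/4},\tag{4.5}$$
$$\|\tau_a-\tau_b\|_*\le C\bar\rho\,\omega^{1/8},\qquad\text{where }\ \omega=\int_a^b\rho+\frac{|\rho(a)-\rho(b)|}{\bar\rho}.\tag{4.6}$$

*Proof.* **Step 1: transport between sections.** Suppose $a\le z_0$. Let $Y$ have density $q(a,\cdot)/\rho(a)$, and let $T$ be the Brenier map from this density to $q(a+\ell,\cdot)/\rho(a+\ell)$. For $0\le s\le1$ put
$$T_s=(1-s)\mathrm{id}+sT,\qquad x_s(y)=(a+s\ell,T_sy),\qquad\Delta=|x_1-x_0|.$$

We use McCann's change of variables theorem ([Mc]; [V, Chapter 4]). Almost everywhere, $\nabla T$ is symmetric and nonnegative, and
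$$q(x_1)\det\nabla T=q(x_0)\,\rho(a+\ell)/\rho(a).$$
Moreover, $\int f(T_sy)\det\nabla T_s(y)\,dy\le\int f$ for every Borel $f\ge0$.

Since $\det\nabla T_s\ge(\det\nabla T)^s$, the assumption on $q$ and (4.2) give
$$q(x_s)\det\nabla T_s\ge e^{ts(1-s)\Delta^2/2}q(x_0)^{1-s}\big(q(x_1)\det\nabla T\big)^s\ge e^{ts(1-s)\Delta^2/2}e^{-s}q(x_0).$$
Consequently, for every Borel $g\ge0$,
$$\rho(a)\,\mathbb E\big[g(x_s(Y))\,e^{ts(1-s)\Delta(Y)^2/2}\big]\le e^s\tau_{a+s\ell}(g).\tag{4.7}$$
Put $v=\rho(a)/\bar\rho$. Taking $g=1$ and $s=\frac12$, and using Jensen's inequality, we get $t\,\mathbb E\Delta^2\le8\log(e/v)$.

Let $w\ge0$ be bounded and Lipschitz, with $\int|\nabla w|^2d\nu\le t$. By (4.7), almost surely $w$ is differentiable at $x_r(Y)$ for almost every $r$. Thus
$$w(x_0)\le w(x_s)+\Delta\int_0^s|\nabla w(x_r)|\,dr.$$
Take expectations and multiply by $\rho(a)$. By Cauchy–Schwarz and (4.7), the last term contributes at most
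$$\big(s\rho(a)\mathbb E\Delta^2\big)^{1/2}\Big(\frac e\ell\int|\nabla w|^2d\nu\Big)^{1/2}\le C\bar\rho\sqrt{s\,v\log(e/v)}.$$
We conclude that
$$\tau_a(w)\le e^s\tau_{a+s\ell}(w)+C\bar\rho\sqrt s\,v^{1/4}\qquad(0\le s\le1).\tag{4.8}$$
For $a\ge z_0$ the same holds with $a-s\ell$ in place of $a+s\ell$.

**Step 2: truncation.** Now let $w$ be any test function in the definition of $\|\cdot\|_*$. For $R\ge1$, let $w_R$ be its truncation to $[-R,R]$. Then $\int|w-w_R|\,d\nu\le1/R$. Apply (4.8) to $|w-w_R|$ and average over $s\in[0,s_0]$, where $s_0\le1$. For every $a$ this gives
$$\tau_a(|w-w_R|)\le C\bar\rho\Big(\frac1{Rs_0}+\sqrt{s_0}\,v^{1/4}\Big).\tag{4.9}$$
Also $|\tau_a(w_R)|\le R\bar\rho v$. The choice $s_0=1$, $R=v^{-1/2}$ proves (4.5).

**Step 3: increments.** If $\omega>\frac14$, then (4.6) follows from (4.5). The same is true if $\min(\rho(a),\rho(b))\le\bar\rho\sqrt\omega$, since then both values are at most $2\bar\rho\sqrt\omega$.

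In the remaining case $b-a\le\sqrt\omega/\bar\rho$, so $b=a+s\ell$ with $s\le2\sqrt\omega\le1$. Either $a\le z_0$ or $b\ge z_0$, and by reflection we may assume the former. Apply (4.8) to both nonnegative functions $R\pm w_R$ to obtain
$$|\tau_a(w_R)-\tau_b(w_R)|\le R|\rho(a)-\rho(b)|+4R\bar\rho s+C\bar\rho\sqrt s.$$
Adding (4.9) at $a$ and at $b$, with $s_0=R^{-2/3}$, gives
$$|\tau_a(w)-\tau_b(w)|\le C\bar\rho\,\big(R\sqrt\omega+\omega^{1/4}+R^{-1/3}\big).$$
Take $R=\omega^{-3/8}$. ∎

We write $\operatorname{Cov}_\nu(S,x)$ for the vector with entries $\operatorname{Cov}_\nu(S,x_j)$.

**Lemma 6.** *Let $S(x)=\sum_if_i(x_i)$ with $f_i$ bounded and Lipschitz. Let $N_i$ be the $\|\cdot\|_*$-norm of $w\mapsto\int f_i'(x_i)w\,d\nu$. Then*
$$|\operatorname{Cov}_\nu(S,x)|^2\le Ct^{-2}\sum_iN_i^2.\tag{4.10}$$
*If instead $S=\sum_i\pm\mathbf 1\{x_i\le z_i\}$, and $\rho_i$ are the marginal densities of $\nu$, then*
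$$|\operatorname{Cov}_\nu(S,x)|^2\le Ct^{-2}\sum_i\bar\rho_i^{\,3/2}\rho_i(z_i)^{1/2}\le Ct^{-2}\sum_i\bar\rho_i^{\,2}.\tag{4.11}$$

*Proof.* We use [BK, Proposition 10]. It states that if $\nu$ is log-concave and $f$ is locally Lipschitz, with $f,\partial_if\in L^2(\nu)$ and $\int\partial_if\,d\nu=0$ for all $i$, then
$$\operatorname{Var}_\nu f\le\sum_i\|\partial_if\|_{H^{-1}(\nu)}^2.$$
Here $\|g\|_{H^{-1}(\nu)}$ is the supremum of $\int gu\,d\nu$ over locally Lipschitz $u\in L^2(\nu)$ with $\int|\nabla u|^2d\nu\le1$.

Put $k_i=\int f_i'(x_i)\,d\nu$. Testing with $w=1$ gives $|k_i|\le N_i$. For $u$ as above, the function $w=u-\int u\,d\nu$ satisfies $\int(w^2+t^{-1}|\nabla w|^2)\,d\nu\le2/t$. It can be approximated in this norm by compactly supported Lipschitz functions. Hence $\|f_i'(x_i)-k_i\|_{H^{-1}(\nu)}^2\le2N_i^2/t$.

Apply the quoted inequality to $S-k\cdot x$, and use $\operatorname{Var}_\nu(k\cdot x)\le|k|^2/t$. This gives $\operatorname{Var}_\nu S\le6t^{-1}\sum_iN_i^2$. Since $\operatorname{Cov}(\nu)\le I/t$, we have $|\operatorname{Cov}_\nu(S,x)|^2\le t^{-1}\operatorname{Var}_\nu S$, and (4.10) follows.

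For (4.11), approximate each indicator by linear ramps and use (4.5). ∎

## 5. Gaussian observations

In this section $X$ has a log-concave law $\mu$ with positive density and satisfies $\mathrm{PI}(1)$. Its marginal densities $\rho_i$ are bounded by $M$. Put
$$h=M/\sqrt n,\qquad\langle z_i\rangle=\frac1n\sum_iz_i.$$
We fix $p\ge2$ and write $\lesssim$ for an inequality up to a factor $Cp^C$.

Let $B$ be an independent Brownian motion in $\mathbb R^n$, and let $\theta_t=tX+B_t$. The conditional law of $X$ given $(\theta_s)_{s\le t}$ is $\mu_t=\mu_{t,\theta_t}$, where
$$\mu_{t,\theta}(dx)\propto e^{\theta\cdot x-t|x|^2/2}\mu(dx).$$
This is stochastic localization in its filtering form [E, EM]. Section 4 applies to every $\mu_{t,\theta}$. By tensorization, $\theta_t$ satisfies $\mathrm{PI}(t^2+t)$. For bounded $S$,
$$\nabla_\theta\int S\,d\mu_{t,\theta}=\operatorname{Cov}_{\mu_{t,\theta}}(S,x).\tag{5.1}$$
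Let $\rho_{i,t}$ be the $i$-th marginal density of $\mu_t$, and put $m_{i,t}=\bar\rho_{i,t}/(M\sqrt t)$.

**Lemma 7.** *For bounded Borel $S$, with $\Gamma_t=\operatorname{Cov}_{\mu_t}(S,x)$,*
$$\|S(X)-\mathbb ES(X)\|_p^2\lesssim\int_1^\infty\|\Gamma_t\|_p^2\,dt.$$

*Proof.* The martingale $S_t=\int S\,d\mu_t$ converges to $S(X)$, because $\theta_t/t\to X$. It satisfies the filtering equation $dS_t=\Gamma_t\cdot d\widetilde B_t$, where $\widetilde B$ is the innovation Brownian motion. The Burkholder–Davis–Gundy and Minkowski inequalities give
$$\|S(X)-S_s\|_p^2\lesssim\int_s^\infty\|\Gamma_t\|_p^2\,dt.$$
For $s\in[1,2]$, (1.3) and (5.1) give $\|S_s-\mathbb ES_s\|_p^2\lesssim\|\Gamma_s\|_p^2$. Add the two bounds and average over $s\in[1,2]$. ∎

The next lemma says that the observation rarely determines a coordinate much more accurately than to within $1/(M\sqrt t)$.

**Lemma 8.** *For $t\ge1$ and $q\ge1$, we have $\|m_{i,t}\|_q\le Cq^2$.*

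*Proof.* Put $Y=\theta_t/\sqrt t$, and let $P$ be the law of $(X,Y)$. Given $X$, the vector $Y$ has law $N(\sqrt tX,I)$. Fix $K>0$, and let $\mathcal B$ be the set of values of $Y$ for which $\bar\rho_{i,t}>K$. Suppose $\mathbb P(Y\in\mathcal B)=e^{-H}>0$. It suffices to prove
$$K\le CM\sqrt t\,(1+H)^2.\tag{5.2}$$

Let $\hat x(y)=\mathbb E[X_i\mid Y=y]$. By (4.1), for all $r$,
$$\mathbb P\big(Y\in\mathcal B,\ |X_i-\hat x(Y)|\ge r/K\big)\le e^{1-r}.\tag{5.3}$$
By Chebyshev's inequality, the event $\{Y\in\mathcal B,\ |X_i-\hat x(Y)|\le2/K\}$ has probability at least $\frac34e^{-H}$. Let $z$ be the median of $X_i$. Reflecting if necessary, we may assume that
$$E=\{(x,y):y\in\mathcal B,\ |x_i-\hat x(y)|\le2/K,\ x_i\le z\}$$
satisfies $P(E)\ge e^{-H}/3$. The half-space $V=\{x_i\ge z+1/(4M)\}$ has $\mu(V)\ge\frac14$. We shall move $x$ a short way towards $V$, keeping $y$ fixed, at an entropy cost of order $1+H$.

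If a probability measure $\nu$ satisfies $\nu\le R\mu$, then $W_1(\nu,\mu)\le\log(3R)$. This follows from Kantorovich duality, Jensen's inequality and (1.4). We can therefore couple $(x,y)\sim P(\cdot\mid E)$ with $x'\sim\mu(\cdot\mid V)$ so that $\mathbb E|x-x'|\le H+5$.

Put $L=2H+10$ and condition this coupling on $|x-x'|\le L$, an event of probability at least $\frac12$. We obtain a law $Q\le6e^HP$ of $(x,y)$, concentrated on $E$, and a law $\nu_1\le8\mu$ of $x'$, concentrated on $V$. The $x$-marginal $\nu_0$ of $Q$ satisfies $W_2(\nu_0,\nu_1)\le L$.

Let $T$ be the Brenier map from $\nu_0$ to $\nu_1$. Put $s=1/(L\sqrt t)<1$ and $T_s=(1-s)\mathrm{id}+sT$. By monotonicity of $T$, the map $T_s$ is injective. Let $Q'$ be the image of $Q$ under $(x,y)\mapsto(T_sx,y)$. Write $D$ for relative entropy and $Q_x$ for the conditional law of $y$ under $Q$. The chain rule gives
$$D(Q'|P)=D\big((T_s)_\#\nu_0\,\big|\,\mu\big)+\int D\big(Q_x\,\big|\,N(\sqrt t\,T_sx,I)\big)\,d\nu_0(x).$$

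Relative entropy with respect to a log-concave measure is convex along $W_2$-geodesics ([Mc]; [V, Chapter 5]). So the first term is at most $\max_{j=0,1}D(\nu_j|\mu)\le H+3$.

For the second term we use
$$D(\lambda|N(v,I))\le2D(\lambda|N(u,I))+|u-v|^2.$$
This holds because the difference of the two entropies is $\frac12|u-v|^2+(u-v)\cdot(b-u)$, where $b$ is the mean of $\lambda$, and $\frac12|b-u|^2\le D(\lambda|N(u,I))$. The second term is therefore at most $2D(Q|P)+ts^2L^2\le2H+5$. Altogether $D(Q'|P)\le3H+8$.

The measure $Q'$ is concentrated on
$$E'=\{y\in\mathcal B,\ x_i-\hat x(y)\ge s/(4M)-2/K\}.$$
By (5.3),
$$3H+8\ge D(Q'|P)\ge-\log P(E')\ge Ks/(4M)-3,$$
which gives (5.2). ∎

**Lemma 9.** *Let $\Psi_1,\dots,\Psi_n$ be functionals of one-dimensional densities, each $L$-Lipschitz for the Kolmogorov distance. For $t\ge1$,*
$$\big\|\langle\Psi_i(\rho_{i,t})\rangle-\mathbb E\langle\Psi_i(\rho_{i,t})\rangle\big\|_p\lesssim Lh\sqrt t.$$

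*Proof.* Let $F_{i,\theta}$ and $\rho_{i,\theta}$ be the marginal distribution functions and densities of $\mu_{t,\theta}$. Integrate (5.1) along a segment, apply (4.11), and take the supremum over the signs and thresholds. This gives
$$\sum_i\|F_{i,\theta}-F_{i,\theta'}\|_\infty\le\frac Ct\,|\theta-\theta'|\sup_{\vartheta\in[\theta,\theta']}\Big(\sum_i\bar\rho_{i,\vartheta}^{\,2}\Big)^{1/2}.$$
By (4.1), $\bar\rho_{i,\vartheta}$ is comparable to the reciprocal of the marginal standard deviation, which is continuous in $\vartheta$. So $g(\theta)=\sum_i\Psi_i(\rho_{i,\theta})$ is locally Lipschitz, with
$$|\nabla g(\theta)|\le CLt^{-1}\Big(\sum_i\bar\rho_{i,\theta}^{\,2}\Big)^{1/2}.$$
Apply (1.3) to $\theta_t$, which satisfies $\mathrm{PI}(2t^2)$. Then use Lemma 8 and divide by $n$. ∎

## 6. Proof of Theorem 3

### An increment bound

Keep the assumptions of Section 5 and suppose $h\le1$. Put $\delta=n^{-1/2}$, so that $h=M\delta$. Define
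$$\varphi_z(x)=\frac1\delta\int_0^\delta\mathbf 1\{x\le z+y\}\,dy,\qquad Z(a)=\big\langle\varphi_{a_i}(X_i)-\mathbb E\varphi_{a_i}(X_i)\big\rangle\quad(a\in\mathbb R^n).$$

**Proposition 10.** *There are atomless measures $\kappa_1,\dots,\kappa_n$ on $\mathbb R$, each of mass at most $C$, with the following property. Whenever $a_i\le b_i$ for all $i$,*
$$\|Z(b)-Z(a)\|_p\lesssim h\,d^{\,\alpha},\qquad\text{where }\ d=h+\big\langle\kappa_i[a_i,b_i]\big\rangle,\quad\alpha=\tfrac1{544}.$$

*Proof.* The measures record both the mass and the variation of the posterior marginals, smoothed at scale $\delta$. For $t\ge1$ define
$$\lambda_{i,t}(dz)=\Big(\rho_i(z)+\frac{\mathbb E|\rho_{i,t}'(z)|}{M\sqrt t}\Big)dz,\qquad\kappa_{i,t}(dx)=\Big(\int\frac{\delta\,\lambda_{i,t}(dz)}{\delta^2+(x-z)^2}\Big)dx,$$
and let $\kappa_i=\int_1^\infty\kappa_{i,t}\,t^{-2}dt$. By unimodality $\int|\rho_{i,t}'|=2\bar\rho_{i,t}$. Lemma 8 then shows that all these measures have mass at most $C$.

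Let $f_i=\varphi_{b_i}-\varphi_{a_i}$, so that
$$f_i'=\delta^{-1}\big(\mathbf 1_{[a_i,a_i+\delta]}-\mathbf 1_{[b_i,b_i+\delta]}\big).$$
Let $N_{i,t}$ be the norm $N_i$ of Lemma 6 for $\nu=\mu_t$. Put
$$r_i=\frac{N_{i,t}}{M\sqrt t},\qquad U_t=\big\|\langle r_i^2\rangle^{1/2}\big\|_p.$$
Lemmas 6 and 7 give
$$\|Z(b)-Z(a)\|_p^2\lesssim h^2\int_1^\infty U_t^2\,\frac{dt}t.\tag{6.1}$$
We bound $U_t$ in two ways.

**Step 1: decay in $t$.** We claim that
$$U_t\lesssim t^{-1/32}.\tag{6.2}$$
By the triangle inequality it suffices to prove this with $\varphi_{a_i}$ in place of $f_i$.

Suppose first that $t\ge h^{-4}$. The bound $|\varphi_{a_i}'|\le1/\delta$ gives $r_i\le1/(h\sqrt t)\le t^{-1/4}$.

Now suppose $t\le h^{-4}$, and put $\varepsilon=(t^{-1/2}+\sqrt h)/M$. Then $\varepsilon\ge\delta$, $1/\varepsilon\le M\sqrt t$ and $M\varepsilon\le2t^{-1/8}$. By (4.5) and (4.3),
$$r_i\le C(1+m_{i,t})\,\pi_i^{1/4},\qquad\text{where }\ \pi_i=\mu_t(|x_i-a_i|\le2\varepsilon).$$
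The average $\langle\pi_i\rangle$ is bounded by a conditional expectation of $\langle(3-|X_i-a_i|/\varepsilon)_+\rangle$. This function of $X$ has mean at most $9M\varepsilon$ and Lipschitz constant at most $1/(\varepsilon\sqrt n)\le M\varepsilon$. So (1.3) gives $\|\langle\pi_i\rangle\|_p\lesssim t^{-1/8}$. By Cauchy–Schwarz,
$$\langle r_i^2\rangle^{1/2}\le C\langle(1+m_{i,t})^4\rangle^{1/4}\langle\pi_i\rangle^{1/4}.$$
Hölder's inequality and Lemma 8 now give (6.2).

Together with (6.1), this proves the proposition when $d\ge1$. From now on assume $d<1$.

**Step 2: smallness in $d$.** Put $D_t=\langle\kappa_{i,t}[a_i,b_i]\rangle$. We claim that
$$U_t\lesssim d^{1/32}\big(\sqrt t+D_t/d\big)^{1/8}.\tag{6.3}$$
Put $\eta=d^{1/4}$, and now let $\varepsilon=\delta/\eta$. Since $h\le d$, we have $M\varepsilon=h/\eta\le\eta$.

Call $i$ *short* if $b_i-a_i\le\eta\delta$, and *long* otherwise. For short $i$ we have $\int|f_i'|\le2\eta$, so (4.5) gives $r_i\le C\eta\,m_{i,t}$. For these indices set $\Psi_i=0$. For long $i$, put
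$$J_i=[a_i-\varepsilon,b_i+\delta],\qquad\Psi_i(\rho)=\int_{J_i}\rho+\frac{\operatorname{osc}_{J_i}\rho^\varepsilon}{M\sqrt t}.$$
With traces taken in the $i$-th coordinate, $N_{i,t}\le\sup_{0\le y\le\delta}\|\tau_{a_i+y}-\tau_{b_i+y}\|_*$. So (4.6) and (4.4) give
$$r_i\le C(1+m_{i,t})^2\big(\Psi_i(\rho_{i,t})+\eta\sqrt t\big)^{1/8}.\tag{6.4}$$
This also holds for short $i$.

We next bound the mean of $\Psi_i(\rho_{i,t})$ for long $i$. Let $J_i'=[a_i-2\varepsilon,b_i+2\varepsilon]$. Since $\operatorname{osc}_{J_i}\rho^\varepsilon\le\int_{J_i'}|\rho'|$ and $\mathbb E\mu_t=\mu$,
$$\mathbb E\Psi_i(\rho_{i,t})\le\lambda_{i,t}(J_i').$$
For each $z\in J_i'$, the interval $[a_i,b_i]$ contains a subinterval of length $\eta\delta$ lying within distance $3\varepsilon$ of $z$. Hence
$$\int_{a_i}^{b_i}\frac{\delta\,dx}{\delta^2+(x-z)^2}\ge\frac{\eta\delta^2}{10\varepsilon^2}=\frac{\eta^3}{10}.$$
It follows that $\mathbb E\langle\Psi_i(\rho_{i,t})\rangle\le10\eta^{-3}D_t=10\eta D_t/d$.

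Each $\Psi_i$ is Lipschitz for the Kolmogorov distance with constant
$$2+\frac4{\varepsilon M\sqrt t}=2+\frac{4\eta}{h\sqrt t}.$$
By Lemma 9, the fluctuation of $\langle\Psi_i(\rho_{i,t})\rangle$ in $L^p$ is $\lesssim h\sqrt t+\eta\le2\eta\sqrt t$. Therefore
$$\big\|\langle\Psi_i(\rho_{i,t})\rangle\big\|_p\lesssim\eta\big(\sqrt t+D_t/d\big).$$
By (6.4), Cauchy–Schwarz and Jensen's inequality,
$$\langle r_i^2\rangle^{1/2}\le C\langle(1+m_{i,t})^8\rangle^{1/4}\big(\langle\Psi_i(\rho_{i,t})\rangle+\eta\sqrt t\big)^{1/8}.$$
Hölder's inequality and Lemma 8 now give (6.3).

**Step 3: integration.** By the definition of $\kappa_i$, we have $\int_1^TD_t\,t^{-1}dt\le Td$ for $T\ge1$. Use (6.3) on $[1,T]$ and (6.2) on $[T,\infty)$:
$$\int_1^\infty U_t^2\,\frac{dt}t\lesssim d^{1/16}\int_1^T\big(\sqrt t+D_t/d\big)\frac{dt}t+T^{-1/16}\lesssim d^{1/16}T+T^{-1/16}.$$
With $T=d^{-1/17}$ the right side equals $2d^{1/272}$. Insert this in (6.1). ∎

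### Proof of part (a)

Replace $X$ by $(\gamma_iX_i/\sigma)_i$ and $M$ by $M\sigma$. Then $\mathrm{PI}(1)$ holds, and we must show that
$$\Big\|\sup_u\big|\big\langle\mathbf 1\{X_i\le a_i(u)\}-\mathbb P(X_i\le a_i(u))\big\rangle\big|\Big\|_p\lesssim h,\qquad a_i(u)=\gamma_iu/\sigma.\tag{6.5}$$

We may assume that $X$ has a positive density. Indeed, let $G$ be an independent standard Gaussian vector. For small $\epsilon$, the vector $\sqrt{1-\epsilon^2}X+\epsilon G$ is log-concave, satisfies $\mathrm{PI}(1)$, and has marginal densities at most $2M$. The supremum in (6.5) may be taken over rational $u$, so the bound passes to the limit $\epsilon\to0$ by Fatou's lemma. We may also assume $h\le1$ and $p\ge2/\alpha$.

We use dyadic chaining. The function
$$\Lambda(u)=\big\langle\kappa_i(-\infty,a_i(u)]+\mathbb E\varphi_{a_i(u)}(X_i)\big\rangle$$
is continuous and increases from $0$ to some $\Lambda_\infty\in[1,C]$. Choose the integer $K\ge0$ with $2^{-K}\le h<2^{1-K}$. Choose points $-\infty=u_0<\dots<u_{2^K}=\infty$ with $\Lambda(u_j)=j2^{-K}\Lambda_\infty$. At the two infinite endpoints $Z=0$, and Proposition 10 extends to them by dominated convergence.

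For $k\le K$, the dyadic subgrid of level $k$ has $2^k$ consecutive increments of $Z$. Each has $L^p$-norm $\lesssim h2^{-k\alpha}$. Every $Z(a(u_j))$ is a sum of at most one increment from each level. Hence
$$\Big\|\max_j|Z(a(u_j))|\Big\|_p\lesssim h\sum_{k\le K}2^{k/p-k\alpha}\lesssim h.$$
Since $\varphi_z$ increases with $z$,
$$\sup_u|Z(a(u))|\le\max_j|Z(a(u_j))|+2^{-K}\Lambda_\infty.$$
So $\|\sup_u|Z(a(u))|\|_p\lesssim h$. The same argument applies to the thresholds $a_i^-(u)=a_i(u)-\delta$.

Finally, $\varphi_{z-\delta}\le\mathbf 1_{(-\infty,z]}\le\varphi_z$. Evaluated at $X_i$, the expectations of consecutive terms differ by at most $M\delta=h$. The centered average in (6.5) therefore lies between $Z(a^-(u))-h$ and $Z(a(u))+h$. This proves (6.5). ∎

### Proof of part (b)

By (4.1) each $X_i$ has density at most $1$, so the Kolmogorov bound follows from (a).

For $W_1$, note that $\sigma\ge1$. The smoothing $\sqrt{1-\epsilon^2}X+\epsilon G$ therefore preserves the hypotheses, and we may assume a positive density. Replace $X$ by $X/\sigma$, so that Section 5 applies with $M=\sigma$.

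Apply Lemma 7 with $p=2$, followed by (4.11), Cauchy–Schwarz and Lemma 8. Since $\mathbb E\rho_{i,t}(z)=\rho_i(z)$, we get
$$\operatorname{Var}F_n(z)\le\frac Cn\int_1^\infty t^{-2}(M\sqrt t)^{3/2}\big\langle\rho_i(z)^{1/2}\big\rangle\,dt\le Ch^2\big\langle(\rho_i(z)/M)^{1/2}\big\rangle.$$
By (4.1) and (4.3) with $\varepsilon=1/M$, we have $\rho_i(z)\le CMe^{-M|z|}$. Hence
$$\mathbb EW_1(F_n,F)\le\int\sqrt{\operatorname{Var}F_n(z)}\,dz\le Ch/M=C/\sqrt n.$$
Undoing the scaling multiplies $W_1$ by $\sigma$. ∎

## References

[BaK] K. Balasubramanian, S. Kasiviswanathan, *A dimension-free bound on the Poincaré constant of isotropic log-concave measures*, arXiv:2610.07728.

[BK] F. Barthe, B. Klartag, *Spectral gaps, symmetries and log-concave perturbations*, Bull. Hellenic Math. Soc. 64 (2020); arXiv:1907.01823.

[BKL] P. Bizeul, B. Klartag, J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.

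[BG] S. G. Bobkov, F. Götze, *Concentration of empirical distribution functions with applications to non-i.i.d. models*, Bernoulli 16 (2010), 1385–1414.

[BGT] S. G. Bobkov, F. Götze, A. N. Tikhomirov, *On concentration of empirical measures and convergence to the semi-circle law*, J. Theoret. Probab. 23 (2010), 792–823.

[DR] S. Delattre, E. Roquain, *On empirical distribution function of high-dimensional Gaussian vector components with an application to multiple testing*, arXiv:1210.2489.

[DKW] A. Dvoretzky, J. Kiefer, J. Wolfowitz, *Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator*, Ann. Math. Statist. 27 (1956), 642–669.

[EM] A. El Alaoui, A. Montanari, *An information-theoretic view of stochastic localization*, IEEE Trans. Inform. Theory 68 (2022), 7423–7426.

[E] R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal. 23 (2013), 532–569.

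[GT] F. Götze, A. Tikhomirov, *On the rate of convergence to the semi-circular law*, arXiv:1109.0611.

[H] J. Hou, *Empirical process of multivariate Gaussian under general dependence*, arXiv:1910.09319.

[LV] L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007), 307–358.

[Mc] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997), 153–179.

[V] C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.
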